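\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{stm}[subsection]{}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Inj{\operatorname{Inj}}
\newcommand\vol{\operatorname{vol}}
\newcommand\area{\operatorname{area}}
\newcommand\diam{\operatorname{diam}}

\begin{document}

\title[Isospectrality and Cheeger's constant]{Isospectral hyperbolic manifolds and the Cheeger-Buser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cheeger constant, isospectral manifolds, hyperbolic surfaces, diameter, expander graphs}

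\begin{abstract}
We show that the Laplace spectrum of a closed hyperbolic manifold determines neither its Cheeger constant nor its diameter, even up to a bounded factor. Within a single isospectral class, the Cheeger constant can take every order of magnitude allowed by the inequalities of Cheeger and Buser.
\end{abstract}

\maketitle

\section{introduction}

Two closed Riemannian manifolds are \emph{isospectral} if their Laplacians have the same eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$, with the same multiplicities. All manifolds and covers in this note are connected. The Cheeger constant of a closed manifold $M$ is
$$h(M):=\inf_A\frac{\area(\partial A)}{\vol(A)},$$
where $A$ runs over the smooth open sets with $0<\vol(A)\leq\frac12\vol(M)$. How accurately can it be read off from the spectrum? The classical answer is due to Cheeger \cite{cheeger} and Buser \cite{buser}, and it involves the first eigenvalue only:

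\begin{stm}\label{cb}
If $M$ has dimension $n$, Ricci curvature at least $-(n-1)$ and $\lambda_1(M)\leq1$, then
$$c_n\,\lambda_1(M)\leq h(M)\leq2\sqrt{\lambda_1(M)},$$
where $c_n>0$ depends only on $n$.
\end{stm}

The two bounds are far apart when $\lambda_1$ is small, and the higher eigenvalues are known to carry more information. Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{kllot} proved for graphs, and Liu \cite{liu} for manifolds, that $h\leq Ck\lambda_1/\sqrt{\lambda_k}$ for every $k\geq1$. So $h$ is of the order of $\lambda_1$ whenever the number of small eigenvalues is bounded. This applies to hyperbolic surfaces of a fixed genus, a case which goes back to Schoen, Wolpert and Yau \cite{swy}.

This raises the problem of whether the \emph{whole} spectrum determines $h$ up to a bounded factor, say among all closed hyperbolic surfaces. Isospectral surfaces have been available since the work of Vign\'eras \cite{vigneras}, Sunada \cite{sunada} and Buser \cite{buser-iso}, and it is understood that isospectral spaces need not be equally well connected; see for instance Haemers \cite{haemers} for regular graphs. To our knowledge, however, the problem has remained open, both for hyperbolic surfaces and for graphs of bounded degree. We answer it negatively, with a discrepancy as large in terms of $\lambda_1$ as $(\ref{cb})$ permits.

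Recall that a group is \emph{large} if one of its finite index subgroups maps onto a non abelian free group. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending at most on the base manifold $M$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{theorem}\label{pairs}
Let $M$ be a closed Riemannian manifold with large fundamental group. There are pairs $X,Y$ of isospectral finite covers of $M$, of arbitrarily large volume $v$, such that $\lambda_1\asymp1/\log v$ and
$$h(X)\asymp\lambda_1,\qquad h(Y)\asymp\sqrt{\lambda_1}.$$
\end{theorem}

The hypothesis holds for every closed hyperbolic surface, for every closed hyperbolic $3$-manifold (Agol \cite{agol}), and for some closed arithmetic hyperbolic manifolds in each dimension (Lubotzky \cite{lubotzky}). In particular there are isospectral arithmetic surfaces of arbitrarily large genus $g$ whose Cheeger constants are of order $1/\log g$ and $1/\sqrt{\log g}$. Since they cover a fixed surface, short geodesics play no role here.

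A second construction shows that one isospectral class can contain all the intermediate behaviours as well.

\begin{theorem}\label{range}
Let $M$ be as above and let $0<\eps\leq\frac14$. There are pairwise isospectral finite covers $M_0,\ldots,M_m$ of $M$, with $\lambda_1\asymp\eps$, such that for every $\delta\in[\eps,\sqrt\eps]$ one of them satisfies
$$h(M_j)\asymp\delta.$$
\end{theorem}

Thus for these spectra the knowledge of all the eigenvalues says no more about $h$, up to constants, than the knowledge of the first one. The diameter cannot be recovered either. A cover of $M$ of large volume $v$ always has diameter $\gtrsim\log v$, and the spectrum does not tell whether this order is attained:

\begin{theorem}\label{diameter}
Let $M$ be as above. There are pairs $X,Y$ of isospectral finite covers of $M$, of arbitrarily large volume $v$, such that
$$\diam(X)\lesssim\log v,\qquad\diam(Y)\gtrsim(\log v)^2.$$
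\end{theorem}

Section \ref{review-sec} reduces the three theorems to statements about Schreier graphs. Theorems \ref{pairs} and \ref{diameter} are proved in Section \ref{linear-sec}, and Theorem \ref{range} in Section \ref{cube-sec}. The proofs give the same results for regular graphs of a fixed degree, loops and multiple edges being allowed. We end this introduction with some comments on the ingredients and on what is left open.

\bigskip

Isospectrality comes from Sunada's method, applied to two classical examples: the actions of a linear group on vectors and on linear forms, and Gassmann's pair of subgroups of $\Sym(6)$ \cite{gassmann}. What matters is the choice of generators. In the proofs of Theorems \ref{pairs} and \ref{range}, all generators but one lie in a subgroup for which they have a uniform spectral gap, by Kassabov's theorem \cite{kassabov}. A function with small gradient is then nearly constant on the orbits of this subgroup. The remaining generator induces a Markov chain on the set of orbits, which makes rare large jumps in one cover and frequent small jumps in another. The quadratic energy does not distinguish between these two behaviours, while the perimeter does.

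For Theorem \ref{range} the chains are quotients of the noisy hypercube by groups of permutations of the coordinates. The idea of destroying the sparse cuts of the cube by taking such a quotient comes from the theory of metric embeddings; see Khot-Naor \cite{khot-naor} and Devanur-Khot-Saket-Vishnoi \cite{dksv}. We use it together with the ``Majority is Stablest'' theorem of Mossel, O'Donnell and Oleszkiewicz \cite{moo}.

\bigskip

Theorems \ref{pairs} and \ref{range} are optimal in terms of $\lambda_1$. We make no such claim in terms of the volume. Our ratios are of order $\sqrt{\log v}$ for the Cheeger constant and $\log v$ for the diameter, and we do not know whether they can be as large as a power of $v$.

\section{Review on finite covers and Schreier graphs}\label{review-sec}

We collect here the standard facts that allow us to pass from finite permutation actions to manifolds, and we state the form of Kassabov's theorem that we will use.

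\subsection{Poincar\'e constants}
For a closed manifold $M$ and $p=1,2$, set
$$P_p(M):=\inf_u\frac{\int|\nabla u|^p}{\inf_{a\in\R}\int|u-a|^p},$$
the infimum being over non constant smooth functions. Then $P_2(M)=\lambda_1(M)$, and it is classical that $P_1(M)=h(M)$ (see \cite{chavel}).

Let $F$ be a free group with finite basis $S$, and let $W$ be a finite transitive $F$-set with at least two elements. Its Schreier graph has an edge between $w$ and $sw$ for each $w\in W$ and $s\in S$. We endow $W$ with the uniform probability measure and put
$$\mathcal E_p(f):=\sum_{s\in S}\|f\circ s-f\|_p^p,\qquad P_p(W):=\inf_f\frac{\mathcal E_p(f)}{\inf_a\|f-a\|_p^p}.$$
Note that $P_p(W)\leq2^p|S|$. We write $h(W):=P_1(W)$ and $\lambda_1(W):=P_2(W)$. Integrating over the level sets of $f$, with $a$ a median, gives
\begin{equation}\label{sets}
h(W)=\min_{0<|A|\leq|W|/2}\ \frac{1}{|A|}\sum_{s\in S}|sA\,\triangle\,A|.
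\end{equation}
The discrete Cheeger inequality \cite{dodziuk,alon} reads
\begin{equation}\label{discrete}
c\,h(W)^2\leq\lambda_1(W)\leq2h(W),
\end{equation}
where $c>0$ depends only on $|S|$.

\subsection{From graphs to covers}
Let $\pi_1(M)$ be large. A non abelian free group has finite index subgroups of arbitrarily large rank. So after replacing $M$ by a fixed finite cover, we may assume that $\Gamma:=\pi_1(M)$ maps onto $F$. Each $W$ as above then defines a cover
$$M_W:=\Gamma\backslash(\widetilde M\times W)$$
of degree $|W|$, where $\widetilde M$ is the universal cover of $M$. Functions on $M_W$ are the same thing as $\Gamma$-equivariant functions from $\widetilde M$ to the permutation representation $\C^W$. Composition with an intertwining operator commutes with the Laplacian, and this gives Sunada's criterion \cite{sunada}:

\begin{stm}\label{sunada}
If $\C^W$ and $\C^{W'}$ are isomorphic representations of $F$, then $M_W$ and $M_{W'}$ are isospectral, and so are the two Schreier graphs.
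\end{stm}

Since $F$ acts through a finite quotient, it suffices to check that the two characters agree. The next comparison is also well known (see e.g. Brooks \cite{brooks}), and we recall its proof.

\begin{stm}\label{transfer}
Uniformly in $W$, we have $h(M_W)\asymp h(W)$, $\lambda_1(M_W)\asymp\lambda_1(W)$ and $\diam(M_W)\asymp\diam(W)$.
\end{stm}

Lift each $s\in S$ to some $\gamma_s\in\Gamma$. Let $D\subset\widetilde M$ be a compact connected smooth domain, so large that its translates cover $\widetilde M$ and each $D\cap\gamma_sD$ has non empty interior. We view a function on $M_W$ as a function $u(x,w)$ with $u(\gamma x,\gamma w)=u(x,w)$. The integral over $M_W$ of a non negative function is then comparable to the sum over $w$ of its integrals over $D\times\{w\}$.

Given $u$, let $f(w)$ be the mean of $u(\cdot,w)$ on $D$, and let $e(w):=\int_D|\nabla u(\cdot,w)|^p$. The Poincar\'e inequality on $D$ gives $\int_D|u(\cdot,w)-f(w)|^p\lesssim e(w)$. Integrating the identity $u(x,sw)=u(\gamma_s^{-1}x,w)$ over $D\cap\gamma_sD$, we deduce that $|f(sw)-f(w)|^p\lesssim e(w)+e(sw)$. Therefore
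$$\inf_a\int|u-a|^p\lesssim\Big(1+\frac1{P_p(W)}\Big)\int|\nabla u|^p,$$
and $P_p(M_W)\gtrsim P_p(W)$.

Conversely, fix a smooth compactly supported $\chi\geq0$ on $\widetilde M$ with $\sum_\gamma\chi\circ\gamma=1$, and equal to $1$ on a small ball in $D$. Given $f$, put $u(x,w):=\sum_\gamma\chi(\gamma x)f(\gamma w)$. On the small ball $u(\cdot,w)=f(w)$, so $\int|u-a|^p\gtrsim|W|\cdot\|f-a\|_p^p$. On $D$ we have
$$\nabla u(\cdot,w)=\sum_\gamma\big(f(\gamma w)-f(w)\big)\nabla(\chi\circ\gamma),$$
where only a fixed finite set of $\gamma$'s contributes. Hence $\int|\nabla u|^p\lesssim|W|\,\mathcal E_p(f)$, and $P_p(M_W)\lesssim P_p(W)$.

Finally $M_W$ is quasi-isometric to the Schreier graph of $W$, with constants independent of $W$, by the \v{S}varc-Milnor lemma. Both diameters are bounded away from zero, so they are comparable.

\subsection{Symmetric groups as expanders}
Kassabov \cite{kassabov} proved that there is an integer $d$ such that every symmetric group $\Sym(N)$ has generators $s_1,\ldots,s_d$ whose Cayley graphs have Cheeger constants bounded away from zero, uniformly in $N$. We fix these generators.

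Suppose that $\Sym(N)$ acts on a finite set, let $f$ be a function on this set, and let $\bar f$ be obtained by averaging $f$ over each orbit. Applying the Poincar\'e inequalities of the Cayley graph to $g\mapsto f(gw)$ and averaging over $w$, we get
\begin{equation}\label{kass}
\|f-\bar f\|_p^p\lesssim\sum_{i=1}^d\|f\circ s_i-f\|_p^p\qquad(p=1,2).
\end{equation}
In particular each orbit $O$ is an expander, and so
\begin{equation}\label{kassdiam}
\diam(O)\lesssim\log|O|.
\end{equation}
Inequality $(\ref{kass})$ also holds for actions of $\Sym(N)\times\Sym(N)$, with $2d$ generators, because the average over the product is the composition of the averages over the two factors, and these are contractions of $L^p$.

From now on $F$ has rank $2d+2$. When we describe an action with fewer generators, the remaining ones act trivially.

\section{Vectors and linear forms}\label{linear-sec}

\subsection{Strategy}
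We let $F$ act on the non zero vectors of $\FF_2^N$ by permutation matrices and one transvection, and we compare this action with its dual. By $(\ref{kass})$ only functions of the Hamming weight matter. Our transvection reads half of the coordinates and modifies a single one. So the weight moves by unit steps across a window of width $\sqrt N$, and the Cheeger constant is of order $1/\sqrt N$. The dual transvection reads a single coordinate and modifies half of them. It fixes all the basis vectors but one, and the Cheeger constant drops to the order of $1/N$.

\subsection{The two actions}\label{actions}
Let $k\geq3$ be odd, $N:=2k+1$ and $V:=\FF_2^N\setminus\{0\}$. We denote by $e_1,\ldots,e_N$ the standard basis and by $|x|$ the weight of $x$, i.e. its number of non zero coordinates. Set $J:=\{2,\ldots,k+1\}$ and
$$t(x):=x+\Big(\sum_{i\in J}x_i\Big)e_1,\qquad t^*(x):=x+x_1\sum_{i\in J}e_i.$$
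Let $W$ be the set $V$ with the generators $s_1,\ldots,s_d,t$, where $\Sym(N)$ permutes the coordinates. Let $W^*$ be the set $V$ with the generators $s_1,\ldots,s_d,t^*$.

The automorphism $g\mapsto{}^{T}\!g^{-1}$ of $\GL_N(\FF_2)$ fixes the permutation matrices and sends the involution $t$ to $t^*$. Moreover $g-1$ and ${}^{T}\!g^{-1}-1$ have the same rank, so $g$ and ${}^{T}\!g^{-1}$ fix the same number of vectors. The two permutation characters therefore agree, and
\begin{equation}\label{iso}
\C^W\simeq\C^{W^*}.
\end{equation}

Let us check transitivity. Given $x\in V$, we can apply a permutation to arrange that $x_1=1$. The conjugates of $t^*$ by the permutations fixing $1$ then allow us to add to $x$ any vector of weight $k$ supported in $\{2,\ldots,N\}$. A vector $z\in\FF_2^{2k}$ of even weight $2a$ is the sum of two vectors of weight $k$: split its support in two halves, and complete both halves by the same $k-a$ indices outside the support. As $k$ is odd, a vector of odd weight is the sum of three such vectors. We conclude:

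\begin{stm}\label{three}
Every $x\in V$ can be sent to $e_1$ by at most three applications of $t^*$ and at most four permutations of the coordinates.
\end{stm}

So $W^*$ is transitive. By $(\ref{iso})$ so is $W$, the number of orbits being the dimension of the space of invariant functions.

\subsection{Proof of Theorem \ref{pairs}}
The set $A:=\{e_1,\ldots,e_N\}$ is invariant under permutations, and $t^*$ moves only one of its elements. By $(\ref{sets})$,
\begin{equation}\label{upper}
h(W^*)\leq\frac2N.
\end{equation}
We claim that on the other hand
\begin{equation}\label{lower}
h(W)\gtrsim\frac1{\sqrt N}.
\end{equation}

Let $f$ be a function on $W$. Its average over the $\Sym(N)$-orbits has the form $\bar f(x)=\varphi(|x|)$. By $(\ref{kass})$ and the triangle inequality,
\begin{equation}\label{reduce}
\|f-\bar f\|_1\lesssim\mathcal E_1(f),\qquad\|\bar f\circ t-\bar f\|_1\lesssim\mathcal E_1(f).
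\end{equation}
For $1\leq j\leq2k$, let $n_j$ be the number of vectors $x$ with $x_1=0$, $|x|=j$ and $\sum_{i\in J}x_i=1$. Their images under $t$ have weight $j+1$, so
\begin{equation}\label{edges}
\sum_{j=1}^{2k}n_j\,|\varphi(j+1)-\varphi(j)|\leq|V|\cdot\|\bar f\circ t-\bar f\|_1.
\end{equation}

To estimate $n_j$, observe that $\binom{2k}{j}-2n_j$ is the coefficient of $z^j$ in $(1-z)^k(1+z)^k=(1-z^2)^k$. This coefficient vanishes if $j$ is odd, and it equals $-1$ if $j=2k$. If $j=2a$ with $0<a<k$, its absolute value is $\binom ka$, while $\binom{2k}{2a}\geq\binom ka^2\geq3\binom ka$. In all cases
\begin{equation}\label{nj}
n_j\geq\frac13\binom{2k}{j}.
\end{equation}

Next, writing $\varphi(i)-\varphi(k+1)$ as a telescoping sum, we get
\begin{equation}\label{telescope}
|V|\cdot\|\bar f-\varphi(k+1)\|_1\leq\sum_{j=1}^{2k}m_j\,|\varphi(j+1)-\varphi(j)|,
\end{equation}
where $m_j:=\sum_{i\leq j}\binom Ni$ for $j\leq k$, and $m_j:=\sum_{i>j}\binom Ni=m_{2k-j}$ for $j>k$. For $0\leq j\leq k$, Pascal's rule gives $m_j\leq2\sum_{i\geq0}\binom{2k}{j-i}$. Each ratio $\binom{2k}{j-i}/\binom{2k}{j}$ is non decreasing in $j$, by log-concavity of the binomial coefficients. Comparing with the case $j=k$, we find
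$$m_j\leq2\binom{2k}{j}\cdot4^k\binom{2k}{k}^{-1}\leq4\sqrt k\binom{2k}{j}.$$
By symmetry this holds for all $j$, and $(\ref{nj})$ yields $m_j\leq12\sqrt k\,n_j$ for $1\leq j\leq2k$. Now $(\ref{reduce})$, $(\ref{edges})$ and $(\ref{telescope})$ give
$$\|f-\varphi(k+1)\|_1\lesssim\sqrt N\,\mathcal E_1(f),$$
which is $(\ref{lower})$.

Putting together $(\ref{lower})$, $(\ref{discrete})$, $(\ref{iso})$ and $(\ref{upper})$, we obtain
$$\frac1N\lesssim h(W)^2\lesssim\lambda_1(W)=\lambda_1(W^*)\leq2h(W^*)\leq\frac4N,$$
so all these quantities are comparable. The covers $X:=M_{W^*}$ and $Y:=M_W$ are isospectral by $(\ref{sunada})$. Their volume is $v=(2^N-1)\vol(M)$, so $\log v\asymp N$ for large $k$. The theorem follows from $(\ref{transfer})$.

\subsection{Proof of Theorem \ref{diameter}}
We keep the same generators, but we make the transvection expensive to use. Let $Z$ be the set $V\times\Z/2N\Z$ with the following $d+2$ generators. The first is the shift $(x,i)\mapsto(x,i+1)$. The next $d$ act as $s_1,\ldots,s_d$ on the layer $V\times\{0\}$ and trivially elsewhere. The last one acts as $t$ on the layer $V\times\{N\}$ and trivially elsewhere. Let $Z^*$ be defined in the same way, with $t^*$ in place of $t$.

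Both actions are transitive, because $W$ and $W^*$ are. The isomorphism $(\ref{iso})$, applied on each layer, intertwines the corresponding generators. Hence $\C^Z\simeq\C^{Z^*}$.

In $Z^*$ every point is within distance $N$ of the layer $V\times\{0\}$. In this layer two vectors of the same weight are at distance $\lesssim N$, by $(\ref{kassdiam})$, and $(x,0)$ is at distance at most $2N+1$ from $(t^*x,0)$. It follows from $(\ref{three})$ that
$$\diam(Z^*)\lesssim N.$$

In $Z$, consider a path from $(e_1,0)$ to $(e_1+\cdots+e_N,0)$, and cut it at its visits to $V\times\{0\}$. The steps made inside this layer preserve the weight. An excursion away from it can alter the first coordinate only, so it changes the weight by at most $1$. To do so it must reach $V\times\{N\}$, and then its length is at least $2N$. The weight has to go from $1$ to $N$, hence
$$\diam(Z)\geq2N(N-1).$$
Since $\log|Z|\asymp N$, statements $(\ref{sunada})$ and $(\ref{transfer})$ show that $X:=M_{Z^*}$ and $Y:=M_Z$ have the required properties.

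\section{Quotients of the cube and intermediate values}\label{cube-sec}

In this section we prove Theorem \ref{range}. We first study the isoperimetry of the noisy cube in presence of symmetries, and then realize it by Schreier graphs.

\subsection{Invariant subsets of the cube}
Fix $0<\eps\leq\frac14$ and put $\rho:=1-2\eps$. Let $I$ be a finite set and let $\mu$ be the uniform probability measure on $\{0,1\}^I$. Let $x$ have law $\mu$, and let $y$ be obtained from $x$ by flipping each coordinate independently with probability $\eps$. For a group $H$ acting on $I$, and $p=1,2$, define
$$\sigma_p(H,I):=\inf_f\frac{\E|f(x)-f(y)|^p}{\inf_a\E|f(x)-a|^p}\leq2^p,$$
where $f$ runs over the non constant $H$-invariant functions on the cube.

In terms of the Fourier-Walsh expansion,
$$\E|f(x)-f(y)|^2=2\sum_{T\subset I}(1-\rho^{|T|})\hat f(T)^2\geq4\eps\operatorname{Var}(f),$$
with equality for the invariant function $f(x)=\sum_ix_i$. So whatever $H$ is,
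\begin{equation}\label{sigma2}
\sigma_2(H,I)=4\eps.
\end{equation}

For a subset $A$ of the cube, set
$$b(A):=\PP\big(1_A(x)\neq1_A(y)\big)=2\,\PP(x\in A,\ y\notin A).$$
As in $(\ref{sets})$, $\sigma_1(H,I)$ is the minimum of $b(A)/\mu(A)$ over the $H$-invariant sets with $0<\mu(A)\leq\frac12$. By $(\ref{sigma2})$ we have $b(A)\geq4\eps\mu(A)(1-\mu(A))$. If $H$ fixes $i\in I$, then $A=\{x_i=0\}$ is invariant and $b(A)=\eps$. Hence
\begin{equation}\label{dictator}
\sigma_1(H,I)\geq2\eps,\quad\text{with equality if $H$ has a fixed point in $I$.}
\end{equation}
At the other extreme:

\begin{stm}\label{bigorbits}
There is $q=q(\eps)$ such that, if all the orbits of $H$ in $I$ have at least $q$ elements, then $\sigma_1(H,I)\geq\sqrt\eps/6$.
\end{stm}

Let $A$ be invariant, of measure $\alpha\in(0,\frac12]$. The hypercontractive inequality (see \cite[\S9.5]{odonnell}) gives
$$\PP(x\in A,\ y\in A)\leq\alpha^{2/(1+\rho)}\leq\alpha^{1+\eps}.$$
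So $b(A)\geq\alpha$ if $\alpha\leq2^{-1/\eps}$, and we may assume that $\alpha>2^{-1/\eps}$.

Let $G,G'$ be standard Gaussian variables with correlation $\rho$. Define $\tau\geq0$ by $\PP(G\geq\tau)=\alpha$, and put $\Lambda(\alpha):=\PP(G\geq\tau,\ G'\geq\tau)$. The Majority is Stablest theorem \cite[Theorem 4.4]{moo} says that for each $\eta>0$ there are $\ell\geq1$ and $\kappa>0$, depending only on $\eta$ and $\rho$, with the following property. If $f:\{0,1\}^I\to[0,1]$ has mean $\alpha$ and
\begin{equation}\label{influence}
\sum_{T\ni i,\ |T|\leq\ell}\hat f(T)^2\leq\kappa\quad\text{for all }i\in I,
\end{equation}
then $\E f(x)f(y)\leq\Lambda(\alpha)+\eta$.

We take $f=1_A$ and $\eta:=2^{-1/\eps}\sqrt\eps/12$. The left hand sides in $(\ref{influence})$ add up to at most $\ell$, and they are constant along the orbits of $H$. So $(\ref{influence})$ holds as soon as $q\geq\ell/\kappa$, and then
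\begin{equation}\label{mis}
b(A)\geq2\big(\alpha-\Lambda(\alpha)\big)-\frac{\sqrt\eps}{6}\,\alpha.
\end{equation}

It remains to estimate the Gaussian quantity. Write $\rho=\cos\theta$, so that $\theta\geq2\sqrt\eps$. The derivative of $\Lambda(\alpha)$ with respect to the correlation is the density of $(G,G')$ at $(\tau,\tau)$. Integrating it from $\rho$ to $1$ gives
$$\alpha-\Lambda(\alpha)=\frac1{2\pi}\int_0^\theta\exp\Big(-\frac{\tau^2}{2}\big(1+\tan^2\tfrac u2\big)\Big)\,du.$$
On the interval $0\leq u\leq2\sqrt\eps/(1+\tau)$ we have $\tau\tan\frac u2\leq1$. Keeping only this interval, and using the tail bound $\alpha\leq e^{-\tau^2/2}/(1+\tau)$, we get
$$\alpha-\Lambda(\alpha)\geq\frac{\sqrt\eps}{\pi\sqrt e}\cdot\frac{e^{-\tau^2/2}}{1+\tau}\geq\frac{\sqrt\eps}{6}\,\alpha.$$
Together with $(\ref{mis})$ this proves $(\ref{bigorbits})$.

\subsection{A chain of Gassmann subgroups}
Gassmann's subgroups of $\Sym(6)$ are
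\begin{align*}
U&:=\{1,\ (12)(34),\ (13)(24),\ (14)(23)\},\\
U'&:=\{1,\ (12)(34),\ (12)(56),\ (34)(56)\}.
\end{align*}
They meet each conjugacy class in the same number of elements. The first one fixes a point, while all the orbits of the second one have two elements. Choose $m$ with $2^m\geq q(\eps)$, and set
$$H_j:=(U')^j\times U^{m-j}\subset Q:=\Sym(6)^m\qquad(0\leq j\leq m).$$
The groups $H_j$ meet each conjugacy class of $Q$ in the same number of elements, and $H_j\cap H_{j+1}$ has index $2$ in $H_{j+1}$.

Let $I_r$ be the disjoint union of $r$ copies of the $Q$-set $\{1,\ldots,6\}^m$. A function on $\{0,1\}^{I_r}$ can be viewed as a function on $\{0,1\}^{I_{r+1}}$, so $\sigma_1(H_j,I_r)$ is non increasing in $r$. Let $\beta_j$ be its limit. The group $H_0$ has a fixed point, and all the orbits of $H_m$ have $2^m$ elements. By $(\ref{dictator})$ and $(\ref{bigorbits})$,
$$\beta_j\geq2\eps,\qquad\beta_0=2\eps,\qquad\beta_m\geq\sqrt\eps/6.$$
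We claim that
\begin{equation}\label{step}
\beta_{j+1}\leq4\beta_j.
\end{equation}
Indeed let $A\subset\{0,1\}^{I_r}$ be $H_j$-invariant with $0<\mu(A)\leq\frac12$. Then $A':=A\times A\subset\{0,1\}^{I_{2r}}$ is $H_j$-invariant, and
$$\mu(A')=\mu(A)^2\leq\tfrac14,\qquad b(A')\leq2\mu(A)\,b(A).$$
Pick $g\in H_{j+1}\setminus H_j$. The set $B:=A'\cup gA'$ is $H_{j+1}$-invariant, with $\mu(A')\leq\mu(B)\leq\frac12$ and $b(B)\leq2b(A')$. Thus $b(B)/\mu(B)\leq4b(A)/\mu(A)$, and $(\ref{step})$ follows.

Given $\delta\in[\eps,\sqrt\eps]$, let $j$ be the first index with $\beta_j\geq\delta/6$. Then $\beta_j\leq2\delta$: this is clear if $j=0$, and follows from $(\ref{step})$ otherwise. We now fix $I:=I_r$, with $r$ so large that $\sigma_1(H_j,I)\leq2\beta_j$ for all $j$. We have shown:

\begin{stm}\label{chain}
For every $\delta\in[\eps,\sqrt\eps]$ there is $j$ such that $\delta/6\leq\sigma_1(H_j,I)\leq4\delta$.
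\end{stm}

\subsection{Proof of Theorem \ref{range}}
Let $N$ be a large integer and $\Omega:=\{0,1\}\times\{1,\ldots,N\}$. The group $K:=\Sym(N)\times\Sym(N)$ acts on the two halves of $\Omega$ separately. We let $F$ act on $\Omega$ through the $2d$ generators of $K$ and the involution $\iota$ which exchanges $(0,i)$ and $(1,i)$ for all $i\leq\eps N$. The conjugate by $\iota$ of the transposition of $(0,1)$ and $(0,N)$ is a transposition linking the two halves. So the image of $F$ is all of $\Sym(\Omega)$.

Let $\Inj$ be the set of injective maps from $I$ to $\Omega$. The group $F$ acts transitively on it, and this action commutes with that of $Q$. Set
$$W_j:=\Inj/H_j,\qquad M_j:=M_{W_j}.$$
The representation $\C^{W_j}$ is the space of $H_j$-invariant vectors in $\C^{\Inj}$. Its character at $\gamma\in F$ is therefore
$$\frac1{|H_j|}\sum_{g\in H_j}\operatorname{tr}\big(\gamma g\mid\C^{\Inj}\big).$$
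The summand is a class function of $g\in Q$, so the sum does not depend on $j$. By $(\ref{sunada})$ the manifolds $M_j$ are isospectral. In view of $(\ref{transfer})$, $(\ref{sigma2})$ and $(\ref{chain})$, it only remains to show that for $N$ large enough
\begin{equation}\label{compare}
P_p(W_j)\asymp\sigma_p(H_j,I)\qquad(p=1,2),
\end{equation}
with absolute implied constants.

For $w\in\Inj$, let $\xi(w)\in\{0,1\}^I$ record the half of $\Omega$ in which each $w(i)$ lies. The fibres of $\xi$ are the $K$-orbits. So the $K$-invariant functions on $W_j$ are exactly the functions $\varphi\circ\xi$, where $\varphi$ is an $H_j$-invariant function on the cube.

Let $w$ be uniform in $\Inj$. As $N\to\infty$, a uniformly random map from $I$ to $\Omega$ is injective with probability tending to $1$. Hence the law of $(\xi(w),\xi(\iota w))$ converges to the law of $(x,y)$. The latter gives positive mass to each of the finitely many pairs of points of the cube. We can thus fix $N$ so that the two laws are pointwise within a factor $2$ of each other. Then, for all $\varphi$ and $a$,
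\begin{align*}
\mathcal E_p(\varphi\circ\xi)=\|\varphi\circ\xi\circ\iota-\varphi\circ\xi\|_p^p&\asymp\E|\varphi(x)-\varphi(y)|^p,\\
\|\varphi\circ\xi-a\|_p^p&\asymp\E|\varphi(x)-a|^p.
\end{align*}
This gives $P_p(W_j)\lesssim\sigma_p(H_j,I)$.

For the opposite bound, let $f$ be any function on $W_j$ and let $\bar f=\varphi\circ\xi$ be its average over the $K$-orbits. By $(\ref{kass})$ we have $\|f-\bar f\|_p^p\lesssim\mathcal E_p(f)$, and hence also $\|\bar f\circ\iota-\bar f\|_p^p\lesssim\mathcal E_p(f)$. Therefore
$$\inf_a\|f-a\|_p^p\lesssim\|f-\bar f\|_p^p+\inf_a\|\bar f-a\|_p^p\lesssim\Big(1+\frac1{\sigma_p(H_j,I)}\Big)\mathcal E_p(f).$$
Since $\sigma_p(H_j,I)\leq4$, this proves $(\ref{compare})$, and with it Theorem \ref{range}.

\begin{thebibliography}{99}

\bibitem{agol} I.~Agol. The virtual Haken conjecture. With an appendix by I.~Agol, D.~Groves and J.~Manning. \emph{Doc. Math.}, 18:1045--1087, 2013.

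\bibitem{alon} N.~Alon. Eigenvalues and expanders. \emph{Combinatorica}, 6:83--96, 1986.

\bibitem{brooks} R.~Brooks. The spectral geometry of a tower of coverings. \emph{J. Differential Geom.}, 23:97--107, 1986.

\bibitem{buser} P.~Buser. A note on the isoperimetric constant. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 15:213--230, 1982.

\bibitem{buser-iso} P.~Buser. Isospectral Riemann surfaces. \emph{Ann. Inst. Fourier}, 36(2):167--192, 1986.

\bibitem{chavel} I.~Chavel. \emph{Eigenvalues in Riemannian geometry}. Academic Press, 1984.

\bibitem{cheeger} J.~Cheeger. A lower bound for the smallest eigenvalue of the Laplacian. In \emph{Problems in analysis}, pages 195--199. Princeton Univ. Press, 1970.

\bibitem{dksv} N.~Devanur, S.~Khot, R.~Saket and N.~Vishnoi. Integrality gaps for sparsest cut and minimum linear arrangement problems. In \emph{STOC 2006}, pages 537--546.

\bibitem{dodziuk} J.~Dodziuk. Difference equations, isoperimetric inequality and transience of certain random walks. \emph{Trans. Amer. Math. Soc.}, 284:787--794, 1984.

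\bibitem{gassmann} F.~Gassmann. Bemerkungen zur vorstehenden Arbeit von Hurwitz. \emph{Math. Z.}, 25:665--675, 1926.

\bibitem{haemers} W.~H. Haemers. Cospectral pairs of regular graphs with different connectivity. \emph{Discuss. Math. Graph Theory}, 40:577--584, 2020.

\bibitem{kassabov} M.~Kassabov. Symmetric groups and expander graphs. \emph{Invent. Math.}, 170:327--354, 2007.

\bibitem{khot-naor} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.}, 334:821--852, 2006.

\bibitem{kllot} T.~C. Kwok, L.~C. Lau, Y.~T. Lee, S.~Oveis Gharan and L.~Trevisan. Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap. In \emph{STOC 2013}, pages 11--20.

\bibitem{liu} S.~Liu. An optimal dimension-free upper bound for eigenvalue ratios. arXiv:1405.2213, 2014.

\bibitem{lubotzky} A.~Lubotzky. Free quotients and the first Betti number of some hyperbolic manifolds. \emph{Transform. Groups}, 1:71--82, 1996.

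\bibitem{moo} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math. (2)}, 171:295--341, 2010.

\bibitem{odonnell} R.~O'Donnell. \emph{Analysis of Boolean functions}. Cambridge Univ. Press, 2014.

\bibitem{swy} R.~Schoen, S.~Wolpert and S.-T. Yau. Geometric bounds on the low eigenvalues of a compact surface. In \emph{Geometry of the Laplace operator}, Proc. Sympos. Pure Math. 36, pages 279--285. Amer. Math. Soc., 1980.

\bibitem{sunada} T.~Sunada. Riemannian coverings and isospectral manifolds. \emph{Ann. of Math. (2)}, 121:169--186, 1985.

\bibitem{vigneras} M.-F. Vign\'eras. Vari\'et\'es riemanniennes isospectrales et non isom\'etriques. \emph{Ann. of Math. (2)}, 112:21--32, 1980.

\end{thebibliography}

\end{document}
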